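\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Many vertices of small degree: a short proof]{A short proof that minimal Ramsey graphs can have many vertices of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyadzhiyska, Clemens, and Gupta proved that a minimal $q$-Ramsey graph for $H$ can have arbitrarily many vertices of the least possible degree $s_q(H)$ when $H$ is a cycle or a clique and, for $q=2$, when $H$ is a clique with a pendant edge. Their proof builds three successive layers of gadgets on top of signal senders. We show that none of these layers is needed. It is enough to add senders one at a time, stop just before the graph becomes Ramsey, and arrange an odd number of copies of the result in a ring. Two appendices give a proof for cycles of length at least four that uses no senders at all, and a direct construction of the pattern gadgets of the original paper.
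\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $G\to_q H$, and call $G$ \emph{$q$-Ramsey} for $H$, when the edges of $G$ cannot be colored with $q$ colors without creating a monochromatic copy of $H$. By Ramsey's theorem~\cite{Ramsey}, all large complete graphs have this property. Each graph with the property contains a \emph{minimal} $q$-Ramsey graph, one that has no $q$-Ramsey proper subgraph.

Let $s_q(H)$ be the least degree that occurs in a minimal $q$-Ramsey graph for $H$. This parameter goes back to Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL}, who proved that $s_2(K_t)=(t-1)^2$. Szab\'o, Zumstein, and Z\"urcher~\cite{SZZ} computed $s_2$ for many bipartite graphs, among them the even cycles. Fox, Grinshpun, Liebenau, Person, and Szab\'o estimated $s_q(K_t)$ for more colors~\cite{FGLPS16}, and showed that $s_2(K_t\cdot K_2)=t-1$, where $K_t\cdot K_2$ is $K_t$ with one pendant edge~\cite{FGLPS14}. Boyadzhiyska, Clemens, and Gupta~\cite{BCG} asked how often the least degree can occur in a single graph, and introduced the following notion.

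\begin{definition}
A graph $H$ is \emph{$s_q$-abundant} if the number of vertices of degree $s_q(H)$ is unbounded over the minimal $q$-Ramsey graphs for $H$.
\end{definition}

Their main result concerns cycles, and it comes with two companions, the first of which covers the triangle.

\begin{theorem}[\cite{BCG}]\label{thm:cycles}
Let $q\ge2$, $t\ge4$, and $k\ge1$. Some minimal $q$-Ramsey graph for $C_t$ has at least $k$ vertices of degree $q+1$. Moreover $s_q(C_t)=q+1$, so $C_t$ is $s_q$-abundant.
\end{theorem}

\begin{theorem}[\cite{BCG}]\label{thm:cliques}
If $q\ge2$ and $t\ge3$, then $K_t$ is $s_q$-abundant.
\end{theorem}

\begin{theorem}[\cite{BCG}]\label{thm:pendant}
If $t\ge3$, then $K_t\cdot K_2$ is $s_2$-abundant.
\end{theorem}

The proof in~\cite{BCG}, which is the only one we know of, starts from the \emph{signal senders} of~\cite{BEL}. From senders it builds indicators, from these generalized negative indicators, and from these \emph{pattern gadgets}, which can force any prescribed family of colorings on a subgraph. These constructions take up most of that paper.

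We prove all three theorems without them. Suppose that we use senders to force a coloring that cannot be extended to a vertex $v$ of small degree, and that we add the senders one by one. The last graph that is not yet Ramsey forces two of its edges to get different colors, and it stops doing so when $v$ is deleted. We call such a graph a \emph{switch}. An odd ring of switches has no admissible coloring, but it acquires one when any single copy of $v$ is deleted. So every minimal Ramsey subgraph of the ring contains all copies of $v$.

For Theorems~\ref{thm:cycles} and~\ref{thm:cliques} we quote only the existence of senders~\cite{RS,Sig08}, and for Theorem~\ref{thm:pendant} only results of~\cite{FGLPS14}. The original proof rests on these papers too. Forcing a coloring with senders is the method of~\cite{BEL}, and closing up chains of senders is the classical way to obtain large minimal Ramsey graphs (see~\cite{BEL,BNR,RS}). The configurations around $v$ that we use for cycles and cliques also appear in~\cite{BCG}. Our contribution is the switch, and the observation that a stopping argument produces one.

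\medskip
{\bf Organization of the paper.}
Section~\ref{sec:switches} constructs switches and the ring. Section~\ref{sec:applications} deduces Theorems~\ref{thm:cycles}--\ref{thm:pendant}, and Section~\ref{sec:conclusion} contains some remarks. These sections do not use the appendices. Appendix~\ref{app:cycles} shows that Theorem~\ref{thm:cycles} does not even depend on senders: it follows from Ramsey's theorem and the existence of hypergraphs of large girth and chromatic number. Appendix~\ref{app:patterns} gives a short proof of the pattern gadget theorem of~\cite{BCG}.

\medskip
{\bf Notation.}
Let $[n]=\{1,\dots,n\}$. We write $v(G)$ for the order of $G$, $d_G(v)$ for the degree of $v$, and $N[v]$ for the set consisting of $v$ and its neighbors. The length of a path is its number of edges, and two edges are \emph{disjoint} if they have no common end. A \emph{coloring} of $G$ is a map $E(G)\to[q]$. It is \emph{$H$-free} if no copy of $H$ is monochromatic. Two edges \emph{agree} if they have the same color, and \emph{differ} otherwise.

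\section{Construction of switches}\label{sec:switches}

In this section $q\ge2$, and $H$ is $3$-connected or a cycle, possibly a triangle. We prove that a single non-extendable coloring yields many vertices of small degree.

\begin{theorem}\label{thm:main}
Let $F\not\to_q H$ and $v\in V(F)$. Suppose that some $H$-free coloring $\varphi$ of $F-v$ has no $H$-free extension to $F$. Then, for every $k$, some minimal $q$-Ramsey graph for $H$ has at least $k$ vertices of degree at most $d_F(v)$.
\end{theorem}

\subsection{Signal senders}

\begin{definition}
A \emph{positive} (respectively \emph{negative}) \emph{sender} is a graph $S\not\to_qH$ with two \emph{signal edges} that agree (respectively differ) in every $H$-free coloring of $S$.
\end{definition}

The following result is due to R\"odl and Siggers~\cite[Lemma~2.2]{RS} for $3$-connected graphs and the triangle, and to Siggers~\cite[Lemma~2.2]{Sig08} for longer cycles.

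\begin{theorem}[\cite{RS,Sig08}]\label{thm:senders}
There are positive and negative senders whose signal edges are at distance greater than $v(H)$ and which, if $H$ is a cycle, contain no cycle shorter than $H$.
\end{theorem}

To \emph{join} two disjoint edges of a graph by a sender, we add a new copy of a sender from Theorem~\ref{thm:senders} and identify its signal edges with the two given edges. It is well known that this imposes the intended condition and no other. We include the proof.

\begin{lemma}\label{lem:join}
Let $R'$ arise from a graph $R$ by joining disjoint edges $e,f$ by a positive (negative) sender $S$. Then every copy of $H$ in $R'$ lies in $R$ or in $S$. Consequently, a coloring of $R$ has an $H$-free extension to $R'$ if and only if it is $H$-free and $e,f$ agree (differ).
\end{lemma}

\begin{proof}
Let $H'\not\subseteq R$ be a copy of $H$. No edge was added inside $V(R)$, so $H'-V(R)$ has a component, with vertex set $U$ say. The neighbors of $U$ in $H'-U$ are ends of $e$ or $f$. By the distance condition they all lie on one of these edges, say $e=xy$. If $V(H')\subseteq U\cup\{x,y\}$, then $H'\subseteq S$. Otherwise $H'-\{x,y\}$ is disconnected, so $H$ is a cycle and $U$ is the interior of an $x$--$y$ path that misses a vertex of $H'$. This path and $e$ form a cycle in $S$ shorter than $H$, a contradiction.

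In the last assertion, the condition is clearly necessary. If it holds, take an $H$-free coloring of $S$ and permute its colors to match the given ones on $e$ and $f$.
\end{proof}

\subsection{Switches}

\begin{definition}
A \emph{switch} is a graph $N\not\to_qH$ with disjoint edges $e,f$ and a vertex $v$ on neither of them, such that
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $e$ and $f$ differ in every $H$-free coloring of $N$;
\item\label{W2} $e$ and $f$ agree in some $H$-free coloring of $N-v$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:switch}
Under the assumptions of Theorem~\ref{thm:main}, there is a switch $(N,e,f,v)$ with $d_N(v)=d_F(v)$.
\end{lemma}

\begin{proof}
Add isolated edges $p_1,\dots,p_q$ to $F$ and join every two of them by a negative sender. Call the result $F_0$. List the edges of $F-v$ as $g_1,\dots,g_m$, and obtain $F_i$ from $F_{i-1}$ by joining $g_i$ and $p_{\varphi(g_i)}$ by a positive sender. No sender contains $v$. Lemma~\ref{lem:join} gives three facts.
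\begin{itemize}
\item $F_0\not\to_qH$, because $F\not\to_qH$.
\item $F_m\to_qH$. Indeed, in an $H$-free coloring we could rename the colors so that each $p_j$ has color $j$, and the coloring would then extend $\varphi$.
\item $F_m-v$ has an $H$-free coloring $c$, obtained by using $\varphi$ on $F-v$ and color $j$ on $p_j$.
\end{itemize}
Let $i\ge1$ be least with $F_i\to_qH$, and put $N=F_{i-1}$, $e=g_i$, and $f=p_{\varphi(g_i)}$. An $H$-free coloring of $N$ in which $e$ and $f$ agree would extend to $F_i$, so \ref{W1} holds. The restriction of $c$ to $N-v$ gives \ref{W2}.
\end{proof}

\subsection{An odd ring of switches}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k\ge3$ is odd. Take disjoint copies $(N_i,e_i,f_i,v_i)$, $i\in\mathbb Z_k$, of the switch from Lemma~\ref{lem:switch}, and join each $f_i$ to $e_{i+1}$ by a positive sender. Add $q-2$ extra isolated edges, and join them to one another and to every $e_i$ by negative senders. Call the result $\widetilde G$.

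In an $H$-free coloring of $\widetilde G$, the extra edges leave only two colors for the edges $e_i$. By \ref{W1}, $e_i$ and $e_{i+1}$ differ for every $i$. This is impossible because $k$ is odd, so $\widetilde G\to_qH$.

Now delete one vertex $v_j$. Give the extra edges the colors $3,\dots,q$. Color $e_{j+1},e_{j+2},\dots,e_{j+k}=e_j$ alternately with $1$ and $2$, and give each $f_i$ the color of $e_{i+1}$. Then $e_j$ and $f_j$ agree, while $e_i$ and $f_i$ differ for $i\ne j$. After permuting colors, \ref{W2} and \ref{W1} provide $H$-free extensions to $N_j-v_j$ and to each other $N_i$. By Lemma~\ref{lem:join}, $\widetilde G-v_j\not\to_qH$.

Hence a minimal $q$-Ramsey subgraph of $\widetilde G$ contains all $k$ vertices $v_j$, and each has degree at most $d_F(v)$ in it.
\end{proof}

\section{Applications of switches}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
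If $d_G(v)\le q$, then any $C_t$-free coloring of $G-v$ extends to $G$ by using distinct colors at $v$. So $s_q(C_t)\ge q+1$ (compare~\cite{FL}), and it suffices to apply Theorem~\ref{thm:main} with $d_F(v)=q+1$.

Let $F$ consist of a star with center $v$ and $q+1$ leaves, together with $q$ paths of length $t-2$ between every two leaves, each path having its own new inner vertices. Every cycle of $F$ contains one of these paths entirely. Since $t-2\ge2$, we can use two colors on every path, and so $F\not\to_qC_t$.

Let $\varphi$ give color $i$ to the $i$th path between each pair of leaves. A monochromatic cycle then has length at least $3(t-2)>t$, so $\varphi$ is $C_t$-free. In any extension, two of the $q+1$ edges at $v$ agree, and they form a monochromatic $C_t$ with the path of their color.
\end{proof}

For $H=K_t\cdot K_2$ with $t\ge3$ and $q=2$ we can write down a switch explicitly. We call the colors red and blue, and use the following two results.

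\begin{theorem}[{\cite[Theorem~1.3 and Lemma~2.5]{FGLPS14}}]\label{thm:fox}
We have $s_2(H)=t-1$. Moreover, there is a graph $D$ with a distinguished copy of $K_t$ that is monochromatic in every $H$-free coloring of $D$, and such that some coloring of $D$ has no red $H$ and no blue $K_t$.
\end{theorem}

To \emph{link} two disjoint edges $e,f$, extend each of them to a $K_t$ using $t-2$ new vertices, and add one edge, the \emph{bridge}, between a new vertex of the first clique and a new vertex of the second. Call the $2(t-2)$ new vertices \emph{marked}. Attach a separate copy of $D$ to each marked vertex, by identifying that vertex with a vertex of the distinguished clique. A link plays the role of the senders for $H$ found by Grinshpun~\cite{Grinshpun}.

\begin{lemma}\label{lem:link}
Let $R'$ arise from $R$ by linking some pairs of disjoint edges of $R$.
\begin{enumerate}[label=\rm(\alph*)]
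\item Every $K_t$ in $R'$ lies in $R$, lies in a copy of $D$, or is one of the two cliques of a link.
\item Linked edges agree in every $H$-free coloring of $R'$.
\item Every coloring of $R$ in which linked edges agree has an extension to $R'$ with two properties. In each link, the new edges that meet $R$ differ from the linked edges. Every monochromatic $K_t$ that meets $R$, or belongs to a monochromatic $H$, lies in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because each copy of $D$ is attached at a single vertex and no bridge lies in a triangle.

For (b), a marked vertex lies in a monochromatic $K_t$ of its copy of $D$, so all its edges outside that copy have the opposite color. The marked vertices of a link span a connected graph. Hence all new edges of the link outside the copies of $D$ have one color, say blue. If $e$ or $f$ were blue, its clique and the bridge would form a blue $H$. So both are red.

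For (c), consider a link between red edges, the blue case being symmetric. Color its copies of $D$ with no red $H$ and no blue $K_t$, and color its other new edges blue. The two cliques of the link are not monochromatic. A monochromatic $K_t$ in one of its copies of $D$ is red and avoids $R$. It lies in no red $H$, since all edges leaving that copy are blue. Now apply (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pendant}]
Let $k\ge3$ be odd, and take disjoint copies $H_i$, $i\in\mathbb Z_k$, of $H$. Let $v_i$ be the pendant vertex of $H_i$ and $e_i$ an edge of its clique. Link every edge of $H_i-e_i$ to $e_{i+1}$, and call the result $\widetilde G$. Each $v_i$ has degree $1+(t-2)=s_2(H)$.

By Lemma~\ref{lem:link}(b), $e_i$ and $e_{i+1}$ differ in an $H$-free coloring, since otherwise $H_i$ is monochromatic. As $k$ is odd, $\widetilde G\to_2H$.

Given $j$, color the edges $e_i$ so that $e_i$ and $e_{i+1}$ agree only for $i=j$. Give $H_i-e_i$ the color of $e_{i+1}$, and extend by Lemma~\ref{lem:link}(c). A monochromatic $H$ must contain the clique of $H_j$, and every edge leaving $H_j$ has the opposite color. So $H_j$ is the only monochromatic copy, and $\widetilde G-v_j\not\to_2H$. Thus a minimal $2$-Ramsey subgraph of $\widetilde G$ contains every $v_j$, necessarily with degree $s_2(H)$.
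\end{proof}

For cliques we need two elementary facts, which are also used in~\cite{BCG}.

\begin{lemma}\label{lem:product}
Let $q\ge2$, $t\ge3$, and $n=(t-1)^q$.
\begin{enumerate}[label=\rm(\alph*)]
\item Some $K_t$-free coloring of $K_n$ has no $K_t$-free extension to $K_{n+1}$.
\item $K_{n+1}\not\to_qK_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow by induction on $q$ with the same step: take $t-1$ disjoint copies of the previous colored graph, and give a new color to all edges between copies. The result is $K_t$-free. In (a), an additional vertex would have to send an edge of the new color to every copy, which creates a monochromatic $K_t$. In (b), we obtain $(t-1)(n+1)\ge(t-1)n+1$ vertices.

For (a) we start at $q=1$ with $K_{t-1}$. For (b) we start at $q=2$ with the vertex set $\mathbb Z_{n+1}$, and color a pair red if its cyclic distance is at most $t-2$ and blue otherwise. A blue $K_t$ would cut the circle into $t$ arcs of length at least $t-1$, but $t(t-1)>n+1$. A red clique through $0$ lies in $\{-(t-2),\dots,t-2\}$ and contains at most one of $i$ and $i-(t-1)$ for each $i\in[t-2]$. So it has at most $t-1$ vertices.
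\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Let $n=(t-1)^q$. By Lemma~\ref{lem:product}, Theorem~\ref{thm:main} applies to $K_{n+1}$, and hence $s_q(K_t)\le n$.

Now let $G$ be a minimal $q$-Ramsey graph with a vertex $v$ of degree $s_q(K_t)$, and let $F=G[N[v]]$. Since $v(F)\le n+1$, we have $F\not\to_qK_t$. Take a $K_t$-free coloring of $G-v$, and let $\varphi$ be its restriction to $F-v$. Every $K_t$ in $G$ lies in $G-v$ or in $F$, so a $K_t$-free extension of $\varphi$ to $F$ would give a $K_t$-free coloring of $G$. There is therefore no such extension, and a second application of Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

The same argument recovers the sufficient condition in~\cite[Theorem~3.1]{BCG}. There $H$ is $3$-connected or a triangle, $F\to_qH$, no copy of $H$ in $F$ contains both the vertex $v$ and the edge $g$, and deleting $g$ or any edge at $v$ destroys the Ramsey property. Start with disjoint copies of $F-v$ and $F-g$, and join corresponding edges by positive senders one at a time. As in Lemma~\ref{lem:switch}, the last graph that is not Ramsey is a switch. It satisfies \ref{W2} even if only a single edge at $v$ is deleted. So all the vertices $v_j$ keep degree exactly $d_F(v)$ in a minimal Ramsey subgraph of the ring.

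It is conjectured in~\cite{BCG} that all $3$-connected graphs are $s_q$-abundant. Theorem~\ref{thm:main} leaves only one way for this to fail.

\begin{prop}
A $3$-connected graph $H$ is $s_q$-abundant if and only if some minimal $q$-Ramsey graph $G$ for $H$ with minimum degree $s_q(H)$ is not complete.
\end{prop}

\begin{proof}
Necessity is clear. Conversely, let $d_G(v)=s_q(H)$ and let $\varphi$ be an $H$-free coloring of $G-v$. Split each vertex outside $N[v]$ into $q$ vertices, the $i$th keeping the edges of color $i$. This changes no color class, so $\varphi$ is still $H$-free and has no $H$-free extension to $v$. Delete edges at split vertices for as long as this remains true, and call the result $F$. By Theorem~\ref{thm:main}, it suffices to show that $F\not\to_qH$.

If all split vertices are isolated, this holds because $G[N[v]]$ is a proper subgraph of $G$. Otherwise let $g$ be an edge at a split vertex. Extend $\varphi$ to an $H$-free coloring of $F-g$, and give $g$ a color other than $\varphi(g)$. Then $g$ is the only edge of its color at that vertex, so it lies in no monochromatic $H$.
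\end{proof}

Let $r_q(H)$ be the least $r$ with $K_r\to_qH$. The conjecture would follow from a positive answer to this question.

\begin{question}
Is $s_q(H)\le r_q(H)-2$ for every $3$-connected graph $H$ and every $q\ge2$?
\end{question}

\appendix

\section{Cycles without signal senders}\label{app:cycles}

We give a second proof of Theorem~\ref{thm:cycles}. Let $k\ge2$. Since $s_q(C_t)\ge q+1$, it suffices to find a graph $G\to_qC_t$ with a set $X$ of vertices of degree $q+1$ such that every $q$-Ramsey subgraph of $G$ contains at least $k$ vertices of $X$.

\subsection{The four-cycle}
Let $p=\binom{q+1}2$ and $W_i=\{i(q-1),\dots,i(q-1)+q\}$ for $i\in[k]$. Consecutive sets share one pair and other sets share none, so altogether they contain $k(p-1)+1$ pairs. For each $i$, add a set $X_i$ of vertices with neighborhood $W_i$, where $|X_1|=|X_k|=qp$ and $|X_i|=q(p-1)$ otherwise. This defines a bipartite graph $G$. Let $X=\bigcup_iX_i$.

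In any coloring, each vertex of $X$ sends two edges of one color to some pair. Since $|X|>q(k(p-1)+1)$, two vertices do so with the same pair and color. Hence $G\to_qC_4$.

Now delete $X_j$. Allot to each remaining $X_i$ the pairs in $W_i$, except $W_{i-1}\cap W_i$ if $1<i<j$ and except $W_i\cap W_{i+1}$ if $j<i<k$. No pair is allotted twice, so each remaining vertex of $X$ can be given its own combination of an allotted pair and a color. Use that color on its two edges to the pair, and the other $q-1$ colors once each on its other edges. This coloring is $C_4$-free. So every $q$-Ramsey subgraph meets every $X_j$.

\subsection{Longer cycles}
Let $t\ge5$ and $\ell=t-4$. Placing Ramsey graphs on a sparse hypergraph and then pigeonholing repeatedly is a technique used in~\cite{FGLPS14}. Our tree is modeled on the augmented trees of~\cite{AKRWZ}.

The \emph{girth} of a hypergraph is half the girth of its incidence graph. Erd\H{o}s and Hajnal~\cite{EH} proved that, for all $n,g,r\ge2$, some $n$-uniform hypergraph has girth greater than $g$ and chromatic number greater than $r$. The latter means that in every partition of its vertices into $r$ parts, some part contains a hyperedge.

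Let $A$ be a minimal $(q-1)$-Ramsey graph for $C_t$, so that $A=C_t$ if $q=2$. Every $C_t$-free coloring of $A$ uses all $q$ colors. By minimality, there is one in which a prescribed color appears only on a prescribed edge. Take a $v(A)$-uniform hypergraph with girth greater than $tk^2$ and chromatic number greater than $\ell q^{q+1}$. Place a copy of $A$, called a \emph{tile}, on each hyperedge, and let $B$ be the union of the tiles. By the girth condition, the tiles are edge-disjoint and every $C_t$ in $B$ lies in a tile.

\begin{lemma}\label{lem:B}
The graph $B$ has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item For every $C_t$-free coloring of $B$ and every partition of $V(B)$ into $q^{q+1}$ parts, some part contains a path of length $\ell$ in each color.
\item For every set $Y$ of at most $k$ vertices, there are a $C_t$-free coloring of $B$ and a labeling $\lambda\colon Y\to[q]$ such that, for each $i$, no path of length $\ell$ and color $i$ connects two vertices of $Y$ labeled $i$.
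\end{enumerate}
\end{lemma}

\begin{proof}
(a) A graph with no path of length $\ell$ is $(\ell-1)$-degenerate, and so splits into $\ell$ independent sets. If (a) fails, we can therefore split each part into $\ell$ sets, each missing some color entirely. One of these $\ell q^{q+1}$ sets contains a tile, but tiles use all colors.

(b) Given a path of length $\ell$ in $B$, merge consecutive edges from the same tile. This yields a path of length at most $2\ell$ in the incidence graph, which by the girth condition is determined by its ends. So the paths of length $\ell$ between vertices of $Y$ use at most $\ell\binom k2$ tiles. Again by the girth condition, these tiles can be ordered so that each has at most one vertex in earlier tiles. Call that vertex its \emph{anchor}, choosing any vertex if there is none. We give every tile a $C_t$-free coloring, subject to the following rules on the ordered tiles.

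If $\ell\ge2$, label all of $Y$ with $1$, and in each tile use color $1$ only on one edge avoiding the anchor. These edges form a matching, so they contain no path of length $\ell$.

If $\ell=1$, treat the tiles in order. Let $i$ be the label of the anchor, assigning one if necessary, and pick $j\ne i$. Label the other vertices of the tile $j$, and use color $j$ only on one edge at the anchor. Then no edge of the tile has its color as the label of both ends. Label any remaining vertices of $Y$ arbitrarily.
\end{proof}

Take a rooted tree whose leaves all have depth $q$ and whose other nodes have $v(B)$ children each. We count a node among its own ancestors and descendants. To form $G$, place a copy of $B$ on the children of each non-leaf, and discard the edges of the tree. Then, for each leaf $u$, add a vertex $x_u$ adjacent to the $q+1$ ancestors of $u$. Let $X$ be the set of the vertices $x_u$.

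Suppose that $G$ has a $C_t$-free coloring. The \emph{type} of a leaf $u$ is $(\tau_0,\dots,\tau_q)$, where $\tau_a$ is the color of the edge from $x_u$ to the ancestor at depth $a$. Working upwards, use Lemma~\ref{lem:B}(a) to give each non-leaf a type such that its children of that type contain a path of length $\ell$ in each color. Every node then has a descendant of its own type at each greater depth.

Let $\tau$ be the type of the root, and choose $a<b$ with $\tau_a=\tau_b=i$. Take a node of type $\tau$ at depth $b-1$, and let $z$ be its ancestor at depth $a$. Among its children there is a path of length $\ell$ and color $i$ whose ends $w,w'$ have type $\tau$. Choose leaves $u,u'$ of type $\tau$ descending from $w,w'$. Then $z\,x_u\,w\cdots w'\,x_{u'}\,z$ is a cycle of color $i$ and length $\ell+4=t$. This contradiction shows that $G\to_qC_t$.

Now keep at most $k$ vertices of $X$. Color each copy of $B$ by Lemma~\ref{lem:B}(b), where $Y$ is the set of leaves $u$ in that copy for which $x_u$ is kept. Give $x_uu$ the color $\lambda(u)$. For $a<q$, give color $a+1$ to the edge from $x_u$ to depth $a$.

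A $C_t$ of color $i$ must contain some $x_u$. Its neighbors on the cycle must be $u$ and the ancestor $z$ of $u$ at depth $i-1$, so $\lambda(u)=i$. After $u$, the cycle stays in the same copy of $B$ until it leaves along an edge $u'x_{u'}$ with $\lambda(u')=i$. Since $u$ and $u'$ are siblings, it then returns to $z$. So $u$ and $u'$ are connected in that copy by a path of length $\ell$ and color $i$, contrary to the choice of $\lambda$. Hence every $q$-Ramsey subgraph contains more than $k$ vertices of $X$. \qed

\section{Existence of pattern gadgets}\label{app:patterns}

Let $G$ be an induced subgraph of $P$. The pair $(P,G)$ is \emph{$H$-robust} if, whenever we add a set $X$ of new vertices and any edges inside $X\cup V(G)$, each copy of $H$ lies in $P$ or inside $X\cup V(G)$. The following is~\cite[Theorem~2.4]{BCG}, stated for colorings in place of edge partitions. Our proof adapts the usual splitting of a long Boolean clause into clauses of length three. Related gadgets appear in~\cite{Sig14}.

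\begin{theorem}
Let $q\ge2$, and let $\Phi$ be a set of $H$-free colorings of a graph $G$ that is closed under permuting colors. In each of the following cases, $G$ is an induced subgraph of a graph $P$ such that exactly the colorings in $\Phi$ have $H$-free extensions to $P$.
\begin{enumerate}[label=\rm(\alph*)]
\item $H$ is $3$-connected or a cycle. Here $(P,G)$ is $H$-robust.
\item $H=K_t\cdot K_2$ with $t\ge3$, $q=2$, and $H\not\subseteq G$. Here $(P,G)$ is $K_t$-robust, and the extensions can be chosen so that every monochromatic $K_t$ meeting $G$ lies in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The edgeless case is trivial, so let $E(G)=\{g_1,\dots,g_m\}$ with $m\ge1$.

(a) Add isolated edges $p_1,\dots,p_q$, pairwise joined by negative senders. By symmetry we need only consider colorings in which each $p_i$ has color $i$. Negative senders to the $p_i$ then let us restrict any other edge to any set of colors.

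For each coloring $\varphi\notin\Phi$ of $G$, add new disjoint copies $H_1,\dots,H_m$ of $H$, and choose three distinct edges $a_j,x_j,b_j$ in each $H_j$. Use senders to impose the following conditions.
\begin{enumerate}[label=(\roman*)]
\item The edges $a_1$ and $b_m$, and all unchosen edges of the $H_j$, have color $1$.
\item For $j<m$, the edges $b_j$ and $a_{j+1}$ have colors in $\{1,2\}$ and differ.
\item If $\varphi(g_j)=1$, then $x_j$ agrees with $g_j$. Otherwise $x_j$ has a color in $\{1,\varphi(g_j)\}$ and differs from $g_j$.
\end{enumerate}
Call the resulting graph $P$. Condition (iii) can always be met, and it forces color $1$ on $x_j$ exactly when $g_j$ has color $\varphi(g_j)$.

Suppose that $G$ is colored by $\varphi$. Then all $x_j$ have color $1$. Avoiding a monochromatic $H_1,\dots,H_{m-1}$ in turn forces color $1$ on $a_2,\dots,a_m$, and then $H_m$ is monochromatic.

If the coloring of $G$ is not $\varphi$, we can give some $x_j$ a color other than $1$. Color $(a_i,b_i)$ with $(1,2)$ for $i<j$, with $(1,1)$ for $i=j$, and with $(2,1)$ for $i>j$. All conditions hold, and no triple $a_i,x_i,b_i$ is monochromatic. By Lemma~\ref{lem:join}, exactly the colorings in $\Phi$ extend.

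Even after $G$ is enlarged by new vertices and edges, the same lemma puts each copy of $H$ in a sender, in some $H_j$, or in the enlarged $G$. This gives robustness.

(b) Use the same conditions, with $a_j,x_j,b_j$ in the clique of $H_j$. Whenever two edges $e,f$ are to differ, add a new copy of $H$, and require one edge of its clique to agree with $e$ and all its other edges to agree with $f$. Impose all agreements by links. By Lemma~\ref{lem:link}(b), colorings outside $\Phi$ are excluded as before.

For a coloring in $\Phi$, the colors chosen above leave no added copy of $H$ with a monochromatic clique. Extend by Lemma~\ref{lem:link}(c). A monochromatic $K_t$ that meets $G$, or belongs to a monochromatic $H$, then lies in $G$. Since $H\not\subseteq G$, it is a component of $G$. Every edge leaving it thus belongs to a link at one of its own edges, and has the opposite color. So the extension is $H$-free. Robustness follows from Lemma~\ref{lem:link}(a), applied after enlarging $G$.
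\end{proof}

\end{document}
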